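# The time to reach a random attractor: sharp moment conditions and a universal tail law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chemnitz, Engel and Olicón-Méndez proved that every representation of an irreducible positive recurrent Markov chain by i.i.d. random maps has a unique finite random attractor. They showed that it is reached in finite mean time if return times have a finite second moment, and they conjectured the converse. We prove the conjecture and extend the equivalence to all power, stretched exponential and exponential moments, for both forward and pullback attraction. For heavy-tailed chains we find the exact tail of the attraction time. It does not depend on the representation, up to a sharp threshold at return tails $e^{-c\sqrt n}$. We also determine which random sets are pullback attracted, and when the mean attraction time is bounded over all representations.

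## 1. Setting and results

Let $P$ be an irreducible, positive recurrent transition matrix on a countable set $S$, with stationary law $\pi$ and period $d$. A *representation* of $P$, or Markov random dynamical system, is an i.i.d. sequence of random maps $f_t:S\to S$, $t\in\mathbb Z$, with $\mathbb P(f_t(y)=z)=P(y,z)$. It is defined over an invertible ergodic system $(\Omega,\mathcal F,\mathbb P,\theta)$, with $f_t(\omega)=f_0(\theta^t\omega)$.

Put $\Phi_{s,t}=f_{t-1}\circ\dots\circ f_s$. The *path from* $(s,y)$ is $(\Phi_{s,t}(y))_{t\ge s}$. Two paths *merge* if they eventually coincide.

Fix any state $x$. For the chain $(X_n)$, write

$$\tau=\min\{n\ge1:X_n=x\},\qquad \sigma=\min\{n\ge0:X_n=x\},$$

$$r(n)=\mathbb P_x(\tau>n),\qquad H(n)=\mathbb P_\pi(\sigma>n).$$

We use the standard identities

$$\sum_{j\ge0}\mathbb P_x(\tau>j,\,X_j=y)=\frac{\pi(y)}{\pi(x)},\qquad \mathbb P_\pi(\sigma=j)=\pi(x)r(j).\tag{1}$$

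Thus $H(n)=\pi(x)\sum_{j>n}r(j)$, and $\mathbb E_\pi\sigma^p<\infty$ if and only if $\mathbb E_x\tau^{p+1}<\infty$.

### Previously known results

We use three results of Chemnitz, Engel and Olicón-Méndez [CEO].

**(F1)** [CEO, Theorem 3.1]. There is a unique random attractor $A_t=A_0\circ\theta^t$. It is determined by $(f_s)_{s<t}$ and has a deterministic finite size $\kappa$. It satisfies $f_t(A_t)=A_{t+1}$ and $\mathbb P(y\in A_t)=\kappa\pi(y)$. The forward and pullback attraction times

$$T_y=\min\{n\ge0:\Phi_{0,n}(y)\in A_n\},\qquad R_y=\min\{n\ge0:\Phi_{-m,0}(y)\in A_0\text{ for all }m\ge n\}$$

are almost surely finite.

**(F2)** [CEO, Proposition 3.14]. Almost surely, the relation "the paths from $(t,y)$ and $(t,z)$ merge" splits $S$ into exactly $\kappa$ classes, each of $\pi$-measure $1/\kappa$.

**(F3)** [CEO, Theorem 3.12]. The number $\kappa$ is the largest size of a set of states no two of which merge with positive probability.

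The classes in (F2) refine the cyclic classes of $P$. Hence $\kappa\ge d$, and the two partitions coincide when $\kappa=d$.

For general representations, the best quantitative results I know are Theorems 4.2 and 4.3 of [CEO]:

- If $\kappa=1$, any two states merge in finite mean time.
- If $\mathbb E_x\tau^2<\infty$, then $\sum_y\pi(y)\mathbb ET_y<\infty$.

Their Conjecture 1 states that $\mathbb ET_y=\infty$ for every $y$ when $\mathbb E_x\tau^2=\infty$. They also ask which compact random sets are pullback attracted (their Section 5). Finally, they ask whether the mean attraction time is bounded over all representations when every representation has $\kappa=1$ (their Example 4).

When paths move independently until they meet, sufficient conditions for higher moments of coupling times are classical [P, L]. Baccelli, Haji-Mirsadeghi and Murphy [BHM] study coupling times through mass transport. Grimmett and Holmes [GH] study the possible values of $\kappa$ for finite $S$.

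### New results

**Theorem 1 (moments).** The following hold for every representation and every state $x$.

(a) For each real $p>0$, these four conditions are equivalent:

$$\mathbb E_x\tau^{p+1}<\infty;\qquad \mathbb ET_x^p<\infty;\qquad \mathbb ER_x^p<\infty;\qquad \sum_y\pi(y)\mathbb ET_y^p<\infty.$$

(b) If they fail, then $\mathbb E(T_x\wedge N)^p\sim\mathbb E_\pi(\sigma\wedge N)^p$ as $N\to\infty$.

(c) Let $0<\beta\le1$. If one of $\tau$, $T_x$, $R_x$ has tail $O(e^{-cn^\beta})$ for some $c>0$, then so do the other two, possibly with a different $c$.

(d) If $\kappa=1$, $p\ge1$ and $\mathbb E_x\tau^p<\infty$, then the merging time of $x$ and any state $y$ has a finite $p$-th moment.

The case $p=1$ of (a) proves Conjecture 1 of [CEO]. Part (b) gives the exact rate of divergence, with no regularity assumption.

As usual [FKZ], call $H$ *subexponential* if $H>0$, $H(n+1)\sim H(n)$, and the sum of two independent variables with tail $H$ has tail asymptotic to $2H$.

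**Theorem 2 (universal tail).**

(a) Suppose that $H$ is subexponential, and that either $\kappa=d$ or

$$H\big(n+\lceil\log(1/H(n))\rceil\big)\sim H(n).\tag{I}$$

Then

$$\mathbb P(T_x>n)\sim H(n)=\pi(x)\sum_{j>n}\mathbb P_x(\tau>j),$$

and $1-o(1)\le \mathbb P(R_x>n)/H(n)\le 1/\pi(x)+o(1)$. If $\kappa=1$, then also

$$\mathbb P(T_x>n)\sim\|P^n(x,\cdot)-\pi\|_{TV}.$$

(b) The hypotheses of (a) hold for every representation if $r(n)\asymp n^{-\alpha}$ with $\alpha>1$, or if $r(n)\asymp e^{-cn^\beta}$ with $0<\beta<1/2$.

(c) The threshold $1/2$ is sharp. For each $\beta\in[1/2,1)$ there is an aperiodic chain with $r(n)\asymp2^{-n^\beta}$ and $H$ subexponential, and a representation with $\kappa=2$, such that $\liminf_n\mathbb P(T_x>n)/H(n)>1$. For $\beta>1/2$ the ratio tends to $2$.

In particular, when $H$ is subexponential, *every* representation with $\kappa=1$ is an asymptotically maximal coupling of the chain started at $x$ with the stationary chain.

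A *compact random set* is an almost surely finite random set $B\subset S$. It is *pullback attracted* if, almost surely, $\Phi_{-n,0}(B\circ\theta^{-n})\subset A_0$ for all large $n$. Put

$$\sigma_B=\max_{y\in B}\min\{n\ge0:\Phi_{0,n}(y)=x\},\qquad T_B=\max_{y\in B}T_y.$$

**Theorem 3 (pullback attraction).**

(a) A compact random set $B$ is pullback attracted if and only if $(\sigma_B\circ\theta^{-n})/n\to0$ almost surely. In particular, $\mathbb E\sigma_B<\infty$ suffices.

(b) All compact random sets are pullback attracted if and only if, for some $n$, the set $\Phi_{0,n}(S)$ is finite with positive probability.

**Theorem 4 (uniformity).** The quantity $\sum_y\pi(y)\mathbb ET_y$ is bounded over all representations of $P$ if and only if $\mathbb E_x\tau^2<\infty$ and every representation has $\kappa=d$.

Theorems 3 and 4 answer the two questions of [CEO] mentioned above.

## 2. The main estimates

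By (F1), each $f_t$ maps $A_t$ bijectively onto $A_{t+1}$. So the attractor consists of $\kappa$ disjoint bi-infinite paths, which we call *strands*. Every path merges with exactly one strand.

Since $A_0$ is independent of $(f_t)_{t\ge0}$, the expected number of strands avoiding $x$ during $[0,n]$ is $\kappa H(n)$. By stationarity, it follows that almost surely every strand visits $x$ at some negative time.

Let $y^*$ be the point of $A_0$ with which $y$ merges, and put $B^*=B\cup\{y^*:y\in B\}$. Note that $y^*$ may depend on the future maps when $\kappa>1$. Define

$$u(n)=\mathbb P(T_x>n),\qquad u_B(n)=\mathbb P(T_B>n),\qquad G=\sigma_{\{x^*\}},\qquad g(n)=\mathbb P(G>n).$$

Let $\tau_k=\min\{j\ge1:\Phi_{k,k+j}(x)=x\}$. Convolution means $(q*v)(n)=\sum_{j=0}^nq(j)v(n-j)$. The letters $C,c$ denote positive constants that may change from line to line.

Call a compact random set $B$ *adapted* if $(B,(f_t)_{t<0})$ is independent of $(f_t)_{t\ge0}$. In that case $\{T_B>k\}$ is independent of $(f_t)_{t\ge k}$. We use three adapted sets.

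1. $B=\{x\}$. Here $\mathbb P(\sigma_{B^*}>n)=g(n)\le\kappa H(n)$.

2. $B=\{Y\}$, where $Y\sim\pi$ is independent of the maps, on an enlarged probability space. Here $\mathbb P(\sigma_{B^*}>n)\le(\kappa+1)H(n)$.

3. $B=D:=\{\Phi_{-j,0}(x):j\ge0\}$, the time-zero slice of the bridge graph of [BHM]. Each point of $D$ equals $\Phi_{-j,0}(x)$ for some $j$ with $\tau_{-j}>j$, so $\mathbb E|D|\le\sum_jr(j)<\infty$. Every strand has visited $x$, so $A_0\subset D$ and $D^*=D$. Hence
$$\mathbb P(\sigma_{D^*}>n)\le\sum_{j\ge1}\mathbb P(\tau_{-j}>n+j)=H(n)/\pi(x).$$
Since $\{R_x\le n\}=\{\Phi_{-n,0}(D\circ\theta^{-n})\subset A_0\}$, the time $R_x$ has the same law as $T_D$. Also $T_D\ge T_x$.

As $\kappa\pi(x)\le1$, all three sets satisfy

$$\mathbb P(\sigma_{B^*}>n)\le 2H(n)/\pi(x).\tag{2}$$

The first lemma gives renewal inequalities whose kernel has arbitrarily small mass, whatever the dependence between paths.

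**Lemma 5.** For each $\varepsilon\in(0,1)$ there are an integer $M\ge1$ and a sequence $q$, with $0\le q\le r$ and $\sum_jq(j)\le\varepsilon$, such that for all adapted $B$ and all $n\ge0$,

$$u_B(n+M)\le\mathbb P(\sigma_{B^*}>n)+(q*u_B)(n),\tag{3}$$

$$g(n+M)\le u(n)+(q*u)(n+M).\tag{4}$$

*Proof.* Choose a finite set $F\ni x$ with $\pi(S\setminus F)\le\varepsilon\pi(x)/3$. Let $E_n$ be the event that some two paths started in $F$ at time $n$ merge, but only after time $n+M$. It depends only on $(f_t)_{t\ge n}$. Choose $M$ so large that $\mathbb P(E_0)\le\varepsilon/3$ and $\sum_{j>M}r(j)\le\varepsilon/3$. Set

$$q(j)=\begin{cases}\varepsilon/3,&j=0,\\ \mathbb P_x(\tau>j,\ X_j\notin F),&1\le j\le M,\\ r(j),&j>M.\end{cases}$$

Then $q\le r$, and $\sum q\le\varepsilon$ by (1).

For (3), suppose that $T_B>n+M$ and $\sigma_{B^*}\le n$. For some $y\in B$, the paths from $y$ and $y^*$ merge, but only after time $n+M$.

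If both paths lie in $F$ at time $n$, then $\{T_B>n\}\cap E_n$ occurs. By independence, this event has probability at most $u_B(n)q(0)$.

Otherwise one of them lies outside $F$ at time $n$. That path has visited $x$ during $[0,n]$; let $k<n$ be its last such visit. Then the event

$$\{T_B>k\}\cap\{\tau_k>n-k,\ \Phi_{k,n}(x)\notin F\}$$

occurs. For fixed $k$, it has probability at most $u_B(k)q(n-k)$, again by independence. Summing over $k$ gives (3).

For (4), suppose that $G>n+M$ and $T_x\le n$. From time $T_x$ on, the path from $(0,x)$ agrees with the path from $(0,x^*)$. So it avoids $x$ during $[T_x,n+M]$, and its last visit to $x$ in $[0,n+M]$ occurs at some $k<T_x\le n$. Thus

$$g(n+M)\le u(n)+\sum_{k<n}\mathbb P(T_x>k,\ \tau_k>n+M-k)=u(n)+\sum_{k<n}u(k)r(n+M-k).$$

Since $q(j)=r(j)$ for $j>M$, this gives (4). ∎

It remains to compare $g$ with $H$. They are equal if $\kappa=1$. If $\kappa>1$, the path from $x$ might tend not to merge with strands that are on long excursions. We control this by revealing the maps backwards in time.

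**Lemma 6.** For each $\varepsilon>0$ there are $C,c>0$ such that the following holds for all $m\ge1$, outside an event of probability at most $Ce^{-cm}$. Every strand merges with between $(1-\varepsilon)m/\kappa$ and $(1+\varepsilon)m/\kappa$ of the paths from $(1,x),\dots,(m,x)$.

*Proof.* Let $\mathcal G_t$ be the $\sigma$-field generated by $(f_s)_{s\ge t}$. The partition in (F2) at time $t$ is $\mathcal G_t$-measurable. Number the classes at time $m$ by their first elements in a fixed enumeration of $S$. Let $W_m$ be the class with a given number.

For $t\le m$, put $W_t=\Phi_{t,m}^{-1}(W_m)$. This set is $\mathcal G_t$-measurable. It is the class at time $t$ of the same strand as $W_m$, so $\pi(W_t)=1/\kappa$.

By the ergodic theorem for Markov chains and Scheffé's lemma, there is an $L$ with

$$\sup_{W\subset S}\Big|\frac1L\sum_{j=0}^{L-1}P^j(x,W)-\pi(W)\Big|\le\frac{\varepsilon}{3\kappa}.$$

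Put $t_l=m-lL$. For $0\le l<\lfloor m/L\rfloor$, let $\xi_l=\sum_{j=0}^{L-1}\mathbf 1\{x\in W_{t_l-j}\}$. This variable lies in $[0,L]$ and is $\mathcal G_{t_{l+1}}$-measurable. Since $\Phi_{t_l-j,t_l}$ is independent of $\mathcal G_{t_l}$,

$$\mathbb E[\xi_l\mid\mathcal G_{t_l}]=\sum_{j=0}^{L-1}P^j(x,W_{t_l}),$$

which is within $\varepsilon L/(3\kappa)$ of $L/\kappa$.

Apply the Azuma–Hoeffding inequality in the increasing filtration $(\mathcal G_{t_l})_l$. Outside an event of probability at most $2e^{-cm}$,

$$\Big|\sum_l\big(\xi_l-\mathbb E[\xi_l\mid\mathcal G_{t_l}]\big)\Big|\le\frac{\varepsilon m}{3\kappa}.$$

The blocks omit fewer than $L$ of the times $1,\dots,m$. A union bound over the $\kappa$ classes proves the claim for $m\ge3\kappa L/\varepsilon$. Increasing $C$ covers the smaller $m$. ∎

Let $I_i$ be the indicator that the paths from $(0,x)$ and $(i,x)$ merge.

**Lemma 7.** For all $n\ge0$,

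$$g(n)=\kappa\pi(x)\sum_{i\ge1}\mathbb E\big[I_i\,\mathbf 1\{\tau_0>n+i\}\big].\tag{5}$$

For each $\varepsilon>0$ there are $C,c>0$ such that, for all integers $n,\ell\ge0$,

$$|g(n)-H(n)|\le\varepsilon H(n)+\kappa\big(H(n)-H(n+\ell)\big)+Ce^{-c\ell}.\tag{6}$$

If $\kappa=d$, then $|g(n)-H(n)|\le\kappa(H(n)-H(n+1))$.

*Proof.* Decompose $\{G>n\}$ according to the last negative time $-i$ at which the strand through $(0,x^*)$ visits $x$. The $i$-th piece is the event that

- $x\in A_{-i}$,
- $\tau_{-i}>n+i$, and
- the paths from $(-i,x)$ and $(0,x)$ merge.

The first condition has probability $\kappa\pi(x)$ and is independent of the other two jointly. Shifting time by $i$ gives (5).

Put $V=(\tau_0-n-1)^+$ and $J_m=I_1+\dots+I_m$. By (1) and (5),

$$H(n)=\pi(x)\mathbb EV,\qquad H(n)-H(n+\ell)=\pi(x)\mathbb E(V\wedge\ell),\qquad g(n)=\kappa\pi(x)\mathbb EJ_V.$$

Since $|\kappa J_m-m|\le\kappa m$, we have the pointwise bound

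$$|\kappa J_V-V|\le\varepsilon V+\kappa(V\wedge\ell)+\kappa\sum_{m>\ell}m\,\mathbf 1\{|\kappa J_m-m|>\varepsilon m\}.$$

Taking expectations and using Lemma 6 gives (6).

If $\kappa=d$, then $I_i=1$ exactly when $d$ divides $i$. Hence $|\kappa J_V-V|\le\kappa(V\wedge1)$, which gives the last claim. ∎

## 3. Proof of Theorem 1

### Parts (a) and (b)

Fix $p>0$. For an integer $N\ge1$, put

$$\psi(t)=(t\wedge N)^p,\qquad w(n)=\psi(n+1)-\psi(n),\qquad s_N=\mathbb E_\pi\psi(\sigma)=\pi(x)\sum_jr(j)\psi(j).$$

All constants below are independent of $N$. If a nonnegative integer random variable $Z$ has tail $v(n)=\mathbb P(Z>n)$, then

$$\sum_nw(n)v(n)=\mathbb E\psi(Z),\qquad \sum_nw(n)(q*v)(n)=\sum_jq(j)\,\mathbb E[\psi(j+Z)-\psi(j)].\tag{7}$$

Given $\eta\in(0,1/4)$, choose $K=K(p,\eta)\ge1$ such that

$$\psi(a+b)\le(1+\eta)\psi(a)+K\psi(b)\qquad(a,b\ge0).\tag{8}$$

This is possible because such an inequality holds for $t^p$, and $(a+b)\wedge N\le a\wedge N+b\wedge N$.

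Apply Lemma 5 with $\varepsilon=\eta/K$. By (8), the second expression in (7) is at most $\eta s_N/\pi(x)+\eta\,\mathbb E\psi(Z)$.

Multiply (3) by $w(n)$ and sum over $n$. The left side becomes $\mathbb E\psi((T_B-M)^+)$. Using (8) once more gives

$$\mathbb E\psi(T_B)\le(1+\eta)\Big(\mathbb E\psi(\sigma_{B^*})+\frac{\eta s_N}{\pi(x)}+\eta\,\mathbb E\psi(T_B)\Big)+KM^p.\tag{9}$$

By (4), we have $g(n)\le\mathbb P(T_x+M>n)+(q*u)(n)$ for all $n\ge0$; this is trivial for $n<M$. Summing in the same way gives

$$\mathbb E\psi(G)\le(1+2\eta)\mathbb E\psi(T_x)+\frac{\eta s_N}{\pi(x)}+KM^p.\tag{10}$$

Suppose first that $\mathbb E_x\tau^{p+1}<\infty$, so that $s_N$ is bounded. By (2) and (9), $\mathbb E\psi(T_B)$ is bounded in $N$ for each of our three adapted sets. Letting $N\to\infty$ gives the other three conditions in (a).

Suppose now that $\mathbb E_x\tau^{p+1}=\infty$, so that $s_N\to\infty$. For $\delta>0$,

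$$\sum_nw(n)H(n+\lfloor\delta n\rfloor)=\mathbb E_\pi\psi\Big(\Big\lceil\frac{\sigma}{1+\delta}\Big\rceil\Big)\ge(1+\delta)^{-p}s_N.$$

Apply (6) with $\varepsilon=\delta$ and $\ell=\lfloor\delta n\rfloor$, and sum against $w(n)\le(n+1)^p$. This gives

$$|\mathbb E\psi(G)-s_N|\le\big(\delta+\kappa(1-(1+\delta)^{-p})\big)s_N+C_\delta.$$

Hence $\mathbb E\psi(G)\sim s_N$.

Now divide (9), with $B=\{x\}$, and (10) by $s_N$. Let $N\to\infty$ and then $\eta\to0$. We obtain $\mathbb E\psi(T_x)\sim s_N$, which is (b). In particular $\mathbb ET_x^p=\infty$. Then $\mathbb ER_x^p=\mathbb ET_D^p$ and $\sum_y\pi(y)\mathbb ET_y^p$ are infinite too, which completes (a).

### Part (c)

*From $\tau$ to $R_x$.* Suppose $r(n)=O(e^{-cn^\beta})$. Apply Lemma 5 with $\varepsilon=1/2$. By dominated convergence, there is $\lambda\in(0,c)$ with

$$\rho:=e^{\lambda M^\beta}\sum_jq(j)e^{\lambda j^\beta}<1.$$

Also $H(n)=O(e^{-\lambda n^\beta})$. Put $\Lambda_n=\max_{k\le n}e^{\lambda k^\beta}u_D(k)$. By (2), (3) and the subadditivity of $t^\beta$,

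$$e^{\lambda(n+M)^\beta}u_D(n+M)\le C+\rho\Lambda_n.$$

So $\Lambda_n$ is bounded, as required.

*From $R_x$ to $T_x$.* This follows from $T_x\le T_D$.

*From $T_x$ to $\tau$.* Let $n\ge4$ and $m=\lfloor n/4\rfloor$. By Lemma 6, shifted in time, outside an event of probability $Ce^{-cm}$ there is an $i\in(m,2m]$ with $I_i=1$. Outside a further event of probability at most $(m+1)u(m)$, the paths from $(0,x)$ and from all $(j,x)$, $m<j\le2m$, lie in the attractor at time $3m$. Strands are disjoint, so the paths from $(0,x)$ and $(i,x)$ then agree from time $3m$ on.

If moreover $\tau_0>n$, the path from $(i,x)$ avoids $x$ during $[3m,n]$. Its last visit to $x$ before time $n$ occurs at some $k\in(m,3m)$. For this $k$ we have $\tau_0>k$ and $\tau_k>n-k$. For fixed $k$ these two events are independent, so

$$r(n)\le Ce^{-cm}+(m+1)u(m)+\sum_{m<k<3m}r(k)r(n-k).\tag{11}$$

Since $r$ is summable and nonincreasing, $nr(n)\to0$. Using the hypothesis on $u$, choose $\lambda_0>0$ and $n_0$ such that for $n\ge n_0$,

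$$r(n)\le\frac1{32n},\qquad Ce^{-cm}+(m+1)u(m)\le\frac{e^{-\lambda_0n^\beta}}{32n}.$$

Choose $\lambda\in(0,\lambda_0]$ with $e^{-\lambda(4n_0)^\beta}\ge1/2$. We claim that $r(n)\le e^{-\lambda n^\beta}/(16n)$ for all $n\ge n_0$.

This holds on $[n_0,4n_0]$ by the choice of $\lambda$. For $n>4n_0$, the sum in (11) has at most $n/2$ terms, and both $k$ and $n-k$ lie in $(n/4,n)$. By induction the sum is at most

$$\frac n2\cdot\frac{e^{-\lambda n^\beta}}{16^2(n/4)^2}=\frac{e^{-\lambda n^\beta}}{32n}.$$

So (11) proves the claim.

### Part (d)

Let $Z$ be the merging time of $x$ and $y$, and let $v$ be its tail. By [CEO, Theorem 4.2], $\mathbb EZ<\infty$, so we may assume $p>1$.

The event $\{Z>k\}$ is independent of $(f_t)_{t\ge k}$. Hence the proof of (3), applied to the two paths from $x$ and $y$, gives

$$v(n+M)\le\mathbb P_y(\sigma>n)+(q*v)(n).$$

An excursion from $x$ visits $y$ with positive probability, so $\mathbb E_y\sigma^p<\infty$. With $K=p2^{p-1}$, the mean value theorem gives $\psi(j+t)-\psi(j)\le K(\psi(t)+j^{p-1}t)$. By (7),

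$$\mathbb E\psi(Z)\le2^p\Big(M^p+\mathbb E_y\sigma^p+K\varepsilon\,\mathbb E\psi(Z)+K\,\mathbb EZ\sum_jj^{p-1}r(j)\Big).$$

The last sum is finite because $\mathbb E_x\tau^p<\infty$. Take $\varepsilon<2^{-p}/K$ and let $N\to\infty$. ∎

## 4. Proof of Theorem 2

By (1), the sum of two independent variables with tail $H$ has tail $H+\pi(x)\,r*H$. So, given $H(n+1)\sim H(n)$, subexponentiality is equivalent to

$$\frac{(r*H)(n)}{H(n)}\longrightarrow\frac1{\pi(x)}=\sum_jr(j).\tag{12}$$

### Part (a)

For $0\le q\le r$, Fatou's lemma applied to $q$ and to $r-q$, together with (12), gives $(q*H)(n)/H(n)\to\sum q$.

Let $B$ be $\{x\}$ or $D$, and put $\Lambda_n=\max_{k\le n}u_B(k)/H(k)$. By (2) and (3) with $\varepsilon=1/2$, for all large $n$,

$$\frac{u_B(n+M)}{H(n+M)}\le\frac3{\pi(x)}+\frac34\Lambda_n.$$

Hence $u_B\le\Lambda H$ for some finite $\Lambda$.

Now apply Lemma 5 with an arbitrary $\varepsilon$. Then

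$$(q*u_B)(n)\le(\varepsilon\Lambda+o(1))H(n),\tag{13}$$

where $\Lambda$ does not depend on $\varepsilon$. For $B=D$, (3) and (13) give $\limsup\mathbb P(R_x>n)/H(n)\le1/\pi(x)$.

By (5),

$$0\le g(n)-g(n+M)\le\kappa(H(n)-H(n+M))=o(H(n)).$$

So (3), (4) and (13) with $B=\{x\}$ give $\limsup|u(n)-g(n)|/H(n)\le\varepsilon\Lambda$. We have proved that

$$u(n)=g(n)+o(H(n))\quad\text{whenever $H$ is subexponential.}\tag{14}$$

If $\kappa=d$, then $g\sim H$ by Lemma 7.

Suppose instead that (I) holds, and put $\ell_n=\lceil\log(1/H(n))\rceil$. This sequence is nondecreasing, so iterating (I) gives $H(n+k\ell_n)\sim H(n)$ for each fixed $k$. In (6), take $\ell=k\ell_n$ with $ck\ge2$. The last term of (6) is then $O(H(n)^2)$. Since $\varepsilon$ is arbitrary, again $g\sim H$.

In both cases (14) gives $u\sim H$. The lower bound for $R_x$ follows from $T_D\ge T_x$.

Finally, let $\kappa=1$ and $\Delta_n=\|P^n(x,\cdot)-\pi\|_{TV}=\sup_W|P^n(x,W)-\pi(W)|$. The single point of $A_n$ has law $\pi$, so $\Delta_n\le u(n)$.

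For the lower bound, let $n\ge1$ and let $\Gamma$ be the event that the chain avoids $x$ during $[n,n+M]$. By the Markov property and a decomposition at the last visit to $x$,

$$\begin{aligned}\Delta_n\ge\mathbb P_\pi(\Gamma)-\mathbb P_x(\Gamma)&=H(n+M)+\sum_{k=0}^{n-1}\big(\pi(x)-P^k(x,x)\big)r(n+M-k)\\&\ge H(n+M)-(q*u)(n+M).\end{aligned}$$

The last step uses $|\pi(x)-P^k(x,x)|\le\Delta_k\le u(k)$. By (13), $\liminf\Delta_n/H(n)\ge1-\varepsilon\Lambda$. Thus $\Delta_n\sim H(n)\sim u(n)$.

### Part (b)

In the polynomial case, $H(n)\asymp nr(n)$. If $r(n)\asymp e^{-cn^\beta}$ with $0<\beta<1$, then $H(n)\asymp n^{1-\beta}r(n)$.

The bound $H(n)-H(n+\ell)\le\ell r(n)$ gives $H(n+1)\sim H(n)$ in both cases. It also gives (I) in the polynomial case and for $\beta<1/2$.

To check (12), split $\sum_jr(j)H(n-j)/H(n)$ at $j=n/2$.

In the polynomial case, the terms with $j\le n/2$ are at most $Cr(j)$. The remaining terms sum to at most $Cn^{-1}\sum_{i\le n/2}H(i)$, which tends to $0$.

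In the second case, use $j^\beta+(n-j)^\beta-n^\beta\ge(1-\beta)j^\beta$ for $j\le n/2$. The terms with $j\le n/2$ are at most $Ce^{-c(1-\beta)j^\beta}$. The remaining terms sum to at most

$$Cn^{\beta-1}\sum_{i\ge0}(1+i)^{1-\beta}e^{-c(1-\beta)i^\beta}\longrightarrow0.$$

Dominated convergence now gives (12). Note that this proves subexponentiality for every $\beta<1$.

### Part (c)

Fix $\beta\in[1/2,1)$ and put $L_k=\lceil(k+1)^{1/\beta}\rceil-(k+1)$. Let

$$S=(\mathbb N_0\times\{0,1\})\cup\{z_1,z_2,\dots\},\qquad x=z_0=(0,0).$$

Give $(j,i)$ the colour $i$, and give every $z_k$ the colour $0$. Let each $f_t$ be one of the following maps $a,b$, with probability $1/2$ each:

$$a(z_k)=z_{k+1},\qquad b(z_k)=(L_k,1)\qquad(k\ge0),$$

$$a(j,i)=((j-1)^+,i),\qquad b(j,i)=((j-1)^+,1-i)\qquad((j,i)\ne(0,0)).$$

The chain is irreducible because $L_k$ is unbounded. It is aperiodic because $a$ fixes $(0,1)$.

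The map $a$ preserves colours and $b$ swaps them, so states of different colours never merge. Iterating $b$ brings any state into $\{(0,0),(0,1)\}$ and keeps it there, so states of the same colour can merge. By (F2) and (F3), $\kappa=2$ and the merging classes are the colour classes. Thus $I_i=1$ exactly when $\Phi_{0,i}(x)$ has colour $0$.

Let $K$ be the number of initial $a$'s in $f_0,f_1,\dots$, and let $U=\lceil(K+1)^{1/\beta}\rceil$. The path from $(0,x)$ first returns to $\{(0,0),(0,1)\}$ at time $U$. During $[U,\tau_0)$ it sits at $(0,1)$, which it leaves for $x$ with probability $1/2$ at each step. Since $\mathbb P(U>n)=2^{-\lfloor n^\beta\rfloor}$ and $t^\beta$ is subadditive,

$$2^{-n^\beta}\le r(n)\le\sum_{j\ge1}2^{-j}\,\mathbb P(U>n-j)\le2\cdot2^{-n^\beta}\sum_{j\ge1}2^{-j+j^\beta}.$$

So $r(n)\asymp2^{-n^\beta}$. Hence the chain is positive recurrent, $H$ is subexponential, and $r(n)=o(H(n))$. The geometric holding time at $(0,1)$ also gives

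$$\sum_{i\ge1}\mathbb P(U\le n+i<\tau_0)\le2r(n).\tag{15}$$

Conditionally on $K$, the variable $2I_i-1$ equals $1$ for $i\le K$, equals $-1$ for $i=K+1$, and has mean $0$ for $i\ge K+2$. By (5) and (15),

$$\begin{aligned}g(n)-H(n)&=\pi(x)\sum_{i\ge1}\mathbb E\big[(2I_i-1)\mathbf 1\{\tau_0>n+i\}\big]\\&=\pi(x)\sum_{i\ge1}\mathbb P(K\ge i,\ U>n+i)+O(r(n)).\end{aligned}$$

Put $\ell=\lfloor n^\beta\rfloor$. On $\{U>n\}$ we have $K\ge\ell$. Keeping only the terms $i\le\ell$ and using (15) again,

$$g(n)\ge2H(n)-H(n+\ell)-o(H(n)).$$

If $\beta>1/2$, then $(n+\ell)^\beta-n^\beta\to\infty$, so $H(n+\ell)=o(H(n))$. Since $g\le2H$, we get $g\sim2H$.

If $\beta=1/2$, then $H(n)-H(n+\ell)\ge\pi(x)\ell\,r(n+\ell)\ge cH(n)$. So $\liminf g/H>1$.

In both cases (14) transfers the conclusion from $g$ to $u$. ∎

## 5. Proof of Theorem 3

**(a)** Write $Z_n=\sigma_B\circ\theta^{-n}$. These variables are finite by recurrence.

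Suppose $Z_n/n\to0$. For large $n$, every path started in $B\circ\theta^{-n}$ at time $-n$ visits $x$ no later than time $-n/2\le-R_x$. It therefore lies in $A_0$ at time $0$. If $\mathbb E\sigma_B<\infty$, then $Z_n/n\to0$ by the Borel–Cantelli lemma.

Conversely, suppose $B$ is pullback attracted. By stationarity, almost surely, for every $k$ we have $\Phi_{-n,-k}(B\circ\theta^{-n})\subset A_{-k}$ for all large $n$. Choose a random $k$ such that every strand visits $x$ during $[-k,0]$. It follows that $Z_n\le n$ for all large $n$.

The remaining step is the known dichotomy for linear growth of stationary sequences [T], whose short proof we include. The variable $Q=\sup_{n\ge0}(Z_n-n)$ is finite. Choose $K$ with $\mathbb P(Q\le K)>0$. By ergodicity, the integers $m\ge0$ with $Q\circ\theta^{-m}\le K$ have a positive limiting density. So the largest such integer $m(n)\le n$ satisfies $m(n)/n\to1$. Therefore $Z_n\le K+n-m(n)=o(n)$.

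**(b)** We may assume that $S$ is infinite.

Suppose $\Phi_{0,n}(S)$ is finite with positive probability. Almost surely, one of the independent maps $\Phi_{kn,(k+1)n}$, $k\ge0$, has finite range. Hence $\sup_yT_y<\infty$. The events $\{\Phi_{-m,0}(S)\subset A_0\}$ increase with $m$ and have probability $\mathbb P(\sup_yT_y\le m)\to1$. So every compact random set is pullback attracted.

Suppose instead that all the sets $\Phi_{0,n}(S)$ are almost surely infinite. Then for each $n$ some state $y$ has $\sigma_{\{y\}}>n$, since otherwise $\Phi_{0,n}(S)\subset\{\Phi_{k,n}(x):0\le k\le n\}$.

We now adapt the construction in [CEO, Example 2]. Enumerate $S$, and let $V$ be the largest index of a point of $A_0$. By (F1), $\mathbb P(V\ge k)>0$ for every $k$. By ergodicity, $n_k=\min\{n\ge k:V\circ\theta^{-n}\ge k\}$ is finite. Choose an increasing function $\gamma$ with $\mathbb P(n_k>\gamma(k))\le2^{-k}$.

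Let $B$ consist of the first state $y$ with $\sigma_{\{y\}}>\gamma(V)$. By Borel–Cantelli, $\sigma_B\circ\theta^{-n_k}>\gamma(k)\ge n_k$ for all large $k$. By (a), $B$ is not pullback attracted. ∎

## 6. Proof of Theorem 4

Identify a representation with the law $\nu$ of $f_0$ on the Polish space $S^S$. Let $\mathcal R$ be the set of these laws, and write $\mathcal T(\nu)=\sum_y\pi(y)\mathbb E^\nu T_y$.

The set $\mathcal R$ is weakly closed. It is also tight: if finite sets $F_y$ satisfy $\sum_yP(y,S\setminus F_y)<\delta$, then the compact set $\prod_yF_y$ has mass at least $1-\delta$ under every $\nu\in\mathcal R$. So $\mathcal R$ is compact.

*Sufficiency.* Suppose that $\mathbb E_x\tau^2<\infty$ and that $\kappa=d$ for all $\nu$. Take $\varepsilon=1/2$ in the proof of Lemma 5. The set $F$ depends only on $P$. The representation enters the choice of $M$ only through $\mathbb P(E_0)$, which now equals

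$$e_M(\nu)=\nu^{\otimes M}\big(\Phi_{0,M}(y)\ne\Phi_{0,M}(z)\text{ for some }y,z\in F\text{ in the same cyclic class}\big).$$

This event is both open and closed, so $e_M$ is continuous on $\mathcal R$. Also $e_M\downarrow0$ pointwise. By Dini's theorem, a single $M$ works for all $\nu$.

Sum (3) over $n<N$ for $B=\{Y\}$ with $Y\sim\pi$. This gives

$$\mathbb E(T_B\wedge N)\le M+(d+1)\mathbb E_\pi\sigma+\tfrac12\mathbb E(T_B\wedge N).$$

Hence $\mathcal T(\nu)\le2M+2(d+1)\mathbb E_\pi\sigma<\infty$ for all $\nu$.

*Necessity.* If $\mathcal T$ is bounded, then $\mathbb E_x\tau^2<\infty$ by Theorem 1. Suppose some $\nu$ has $\kappa>d$. By (F3), there are distinct states $y,z$ in one cyclic class that never merge under $\nu$.

Following [CEO, Example 4], put $\nu_\delta=(1-\delta)\nu+\delta\nu_{\rm ind}$, where $\nu_{\rm ind}=\bigotimes_{s\in S}P(s,\cdot)$. Any two states of one cyclic class merge with positive probability under $\nu_{\rm ind}$, and hence under $\nu_\delta$. So $\nu_\delta$ has $\kappa=d$.

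Under $\nu_\delta$, the states $y$ and $z$ therefore merge by time $\max(T_y,T_z)$. But they are still apart at time $n$ with probability at least $(1-\delta)^n$. Thus

$$\mathcal T(\nu_\delta)\ge\min(\pi(y),\pi(z))/\delta,$$

which is unbounded as $\delta\to0$. ∎
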